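\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}
\title{Classical and free infinite divisibility for long free sums and products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that iterating a free convolution produces exact infinite divisibility, for a different convolution, after finitely many steps. If a probability measure $\nu$ has regularly varying tails of index $\alpha\in(0,1)$ and satisfies a mild local condition, then $\nu^{\boxplus t}$ is \emph{classically} infinitely divisible for all large $t$. The measure $\nu$ may be discrete. The same holds for free L\'evy processes with such jumps. As a consequence, every freely infinitely divisible law with a finite moment of some positive order is a free convolution factor of a law which is infinitely divisible in both senses. The restriction $\alpha<1$ is optimal for symmetric laws. For a measure $\mu$ on $[0,\infty)$ with $\int x^{-1}\mu(dx)=\infty$, we determine when some power $\mu^{\boxtimes t}$ is freely infinitely divisible, and when some power has infinite free divisibility indicator. In the latter case all large powers are scale mixtures of Boolean stable laws.
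\end{abstract}

\section{Introduction}

The limit laws of classical and of free probability form two classes, $ID(\ast)$ and $ID(\boxplus)$. The Bercovici--Pata bijection \cite{BP} identifies them as semigroups, but it does not say which measures belong to both. When Belinschi, Bo\.zejko, Lehner and Speicher found that the Gaussian does, they asked whether this is an isolated fact or part of a broader theory \cite{BBLS}.

Arizmendi and Hasebe \cite{AH14} obtained whole families in $ID(\ast)\cap ID(\boxplus)$: the positive Boolean stable laws of index at most $\frac12$ and their continuous Boolean convolutions. Later additions include scale mixtures of these laws \cite{AH16}, many gamma, beta prime and Student distributions \cite{Has14}, and some hyperbolically completely monotone laws \cite{Has16}. In the opposite direction, Hasebe, Simon and Wang proved that the free stable laws of index at most $1$ belong to $ID(\ast)$ \cite{HSW}. Each of these results starts from a special form of a density or of a transform.

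This paper gives a mechanism which needs no such form. We start from a measure about which only tail information is known, and iterate a free convolution. The tail condition for sums is the following.

\begin{definition}\label{D1}
Let $\nu$ be a probability measure or a L\'evy measure on $\R$. Put $T(x)=\nu(\{y:|y|>|x|\})$ and $h(x)=|x|T(x)$. We say that $\nu$ has \emph{regular tails of index $\alpha$} if:

(a) $T$ is regularly varying at infinity with index $-\alpha$;

(b) either $\nu((x,\infty))/T(x)$ has a limit in $(0,1)$ as $x\to\infty$ (the \emph{two-sided case}), or $\nu$ is concentrated on $[0,\infty)$ (the \emph{one-sided case});

(c) there are $c,C>0$ such that
\[
c\,T(x)^2\leq \nu([x-h(x),x+h(x)])\leq C\,T(x)^2
\]
for all large $|x|$, where $x>0$ in the one-sided case.
\end{definition}

Conditions (a) and (b) describe a stable domain of attraction. For $\alpha<1$ we have $h(x)\to\infty$, so (c) holds whenever $\nu((x,x+1])$ is comparable to $T(x)/|x|$. This covers eventually monotone densities, and lattice laws with weights asymptotic to a multiple of $|j|^{-1-\alpha}$.

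\begin{theorem}\label{T1}
Let $\nu$ have regular tails of index $\alpha\in(0,1)$.

(1) If $\nu$ is a probability measure, then $\nu^{\boxplus t}\in ID(\ast)$ for all large $t$.

(2) Let $\sigma\in ID(\boxplus)$ have free L\'evy measure $\nu$. Then $\sigma^{\boxplus t}\in ID(\ast)\cap ID(\boxplus)$ for all large $t$. More generally, if $\mu_0$ is a probability measure with $\mu_0(\{|y|>x\})=O(T(x)^2)$, then $\mu_0\boxplus\sigma^{\boxplus t}\in ID(\ast)$ for all large $t$. In the one-sided case we assume here that $\sigma$ is free regular and that $\mu_0$ is concentrated on $[0,\infty)$.
\end{theorem}

For example, the sum of sufficiently many free copies of an integer-valued variable with weights $c|j|^{-3/2}$, $j\neq0$, is classically infinitely divisible. It is never freely infinitely divisible, because $\nu^{\boxplus t}\in ID(\boxplus)$ forces $\nu\in ID(\boxplus)$.

Theorem \ref{T1} is a superconvergence result in the sense of Bercovici and Voiculescu \cite{BV95}: a property of the limit is already present at a finite stage. Earlier results of this kind give uniform convergence of densities \cite{BWZ}, and eventual unimodality for free L\'evy processes with bounded jumps \cite{HS}. These do not imply infinite divisibility, which an arbitrarily small change of a density can destroy. The theorem of \cite{HSW} on the limit laws is an input to our proof.

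The first consequence below shows how large the intersection is. The second shows that the behaviour changes at index $1$.

\begin{corollary}\label{C1}
(1) Let $\mu$ have a finite absolute moment of some positive order. Then $\mu\boxplus\sigma\in ID(\ast)$ for some symmetric free stable law $\sigma$. If $\mu\in ID(\boxplus)$, then $\mu\boxplus\sigma\in ID(\ast)\cap ID(\boxplus)$.

(2) Let $\nu$ be a symmetric unimodal law in the domain of attraction of a stable law of index $\alpha\neq1$. For all large $n$, we have $\nu^{\boxplus n}\in ID(\ast)$ if and only if $\alpha<1$.
\end{corollary}

We turn to products. By the reproducing property in \cite{AH14}, free multiplicative powers lower the index of the positive Boolean stable law $\mathbf{b}_\alpha^1$, so they end up in $ID(\ast)\cap ID(\boxplus)$. We determine which measures behave in this way. For a probability measure $\mu$ on $[0,\infty)$ consider the conditions
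\begin{align*}
(\mathrm{C}_0)\qquad&\limsup_{x\to0}\frac{\mu([0,\lambda x])}{\mu([0,x])}<\lambda\quad\text{for some }\lambda>1,\\
(\mathrm{C}_\infty)\qquad&\limsup_{x\to\infty}\frac{\mu([x/\lambda,\infty))}{\mu([x,\infty))}<\lambda\quad\text{for some }\lambda>1,
\end{align*}
where the denominators are required to be positive. Condition $(\mathrm{C}_0)$ holds if $\mu$ has an atom at $0$, or if $\mu([0,x])$ is comparable to $x^\gamma$ with $\gamma<1$.

\begin{theorem}\label{T2}
Let $\mu\neq\delta_0$ be a probability measure on $[0,\infty)$ such that $\int_{[0,\infty)} x^{-1}\mu(dx)=\infty$.

(1) The measure $\mu^{\boxtimes t}$ is in $ID(\boxplus)$ for some $t\geq1$ if and only if $(\mathrm{C}_0)$ holds. In that case it is free regular for all large $t$.

(2) The measure $\mu^{\boxtimes t}$ has infinite free divisibility indicator for some $t\geq1$ if and only if both $(\mathrm{C}_0)$ and $(\mathrm{C}_\infty)$ hold. In that case, for each $\alpha\in(0,1)$ and all large $t$, it is a scale mixture of $\mathbf{b}_\alpha^1$ and belongs to $ID(\ast)\cap ID(\boxplus)$.
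\end{theorem}

The proof gives explicit bounds for $t$. Part (1) puts no restriction on $\mu$ away from the origin. It may be compared with the work of Sakuma and Yoshida \cite{SY}, where a freely infinitely divisible law arises in a limit theorem for free products.

Section \ref{S2} collects the facts we need. Sums are treated in Section \ref{S3} and products in Section \ref{S4}; the two sections are independent. Section \ref{S5} proves Corollary \ref{C1} and examines the hypotheses.

\section{Preliminaries}\label{S2}

\subsection*{Transforms and subordination}

For a probability measure $\mu$ on $\R$ and $z$ in the upper half-plane $\C^+$, let
\[
G_\mu(z)=\int\frac{\mu(dx)}{z-x},\qquad F_\mu=\frac1{G_\mu},\qquad K_\mu(z)=z-F_\mu(z).
\]
The Voiculescu transform $\phi_\mu$ is defined by $\phi_\mu\circ F_\mu=K_\mu$ in a truncated cone. By \cite{BV93}, $\sigma\in ID(\boxplus)$ if and only if
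\begin{equation}\label{LK}
\phi_\sigma(z)=\gamma+\frac{\gamma'}{z}+\int\Big(\frac{yz}{z-y}-y1_{\{|y|\leq1\}}\Big)\nu(dy),
\end{equation}
where $\gamma\in\R$, $\gamma'\geq0$ and $\nu$ is a L\'evy measure, called the free L\'evy measure. The law $\sigma$ is \emph{free regular} if every $\sigma^{\boxplus t}$, $t>0$, is concentrated on $[0,\infty)$. The free divisibility indicator of \cite{BN} is denoted by $\ind(\mu)$. It is infinite exactly when all Boolean powers $\mu^{\uplus t}$, defined by $K_{\mu^{\uplus t}}=tK_\mu$, are in $ID(\boxplus)$ \cite{AH13}.

We use subordination in the following form; see \cite{BB} and also \cite{HW}.

\begin{proposition}\label{sub}
Let $\mu_0$ be a probability measure and $\tau>0$. Let either $K=K_{\mu_0}$ and $\mu=\mu_0^{\boxplus(1+\tau)}$, or $K=\phi_\sigma\circ F_{\mu_0}$ and $\mu=\mu_0\boxplus\sigma^{\boxplus\tau}$ with $\sigma\in ID(\boxplus)$. Then $\im K\leq0$, and $H(\omega)=\omega+\tau K(\omega)$ maps $\{\omega\in\C^+:\im H(\omega)>0\}$ bijectively onto $\C^+$. On this set $F_\mu\circ H=F_{\mu_0}$.
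\end{proposition}

\subsection*{Measures on the half-line}

A function $k:(0,\infty)\to(0,\infty)$ is a \emph{complete Bernstein function} (c.B.f.) if it extends analytically to $\C\setminus(-\infty,0]$ with $\im k\geq0$ on $\C^+$. We recall some facts from \cite[Chapters 6 and 7]{SSV}. Such a function is concave and satisfies $0\leq\arg k(s)\leq\arg s$ on $\C^+$, and $s/k(s)$ is again a c.B.f. If $k(s)=o(s)$ at infinity, then
\begin{equation}\label{cbf}
k(s)=k(0)+\int_{(0,\infty)}\frac{s}{s+x}\,\vartheta(dx)
\end{equation}
for a positive measure $\vartheta$. For any c.B.f.\ $k$ there is $\xi:\R\to[0,1]$ such that $q(w)=\log k(e^w)$ satisfies
\[
q'(w)=\int_\R\frac{\xi(u)\,du}{2+2\cosh(w-u)},\qquad
\im q(x+iy)=\int_\R\frac{\xi(u)\sin y\,du}{2\cos y+2\cosh(x-u)}
\]
in the strip $|\im w|<\pi$. Hence $q'$ is bounded on each narrower strip. Moreover, with $\varepsilon(r)=rk'(r)/k(r)\in[0,1]$,
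\begin{equation}\label{ang}
\re q'(w)\geq0\quad(|\im w|\leq\tfrac\pi2),\qquad \arg k(re^{iy})\geq\varepsilon(r)\sin y\quad(0<y<\pi).
\end{equation}

For $\mu\neq\delta_0$ on $[0,\infty)$ put $k_\mu(s)=K_\mu(-s)$, so that
\[
\int\frac{\mu(dx)}{s+x}=\frac1{s+k_\mu(s)}.
\]
The functions $k_\mu$ are exactly the c.B.f.'s which are $o(s)$ at infinity, and $k_\mu(0)=0$ if and only if $\int x^{-1}\mu(dx)=\infty$. The measure $\mu$ is free regular if and only if
\begin{equation}\label{fr}
k_\mu(s)=Q(s+k_\mu(s)),\qquad s>0,
\end{equation}
for a c.B.f.\ $Q$, namely $Q(s)=\phi_\mu(-s)$; see \cite{AHS}. If $\mu\in ID(\boxplus)$ and $k_\mu(0)=0$, then $\mu$ is free regular \cite[Theorem 13]{AHS}. The powers $\mu^{\boxtimes t}$ exist for all $t\geq1$ \cite{BB}, and the relation $S_{\mu^{\boxtimes t}}=S_\mu^t$ between $S$-transforms reads
\begin{equation}\label{pow}
k_{\mu^{\boxtimes t}}\big(s\,k_\mu(s)^{t-1}\big)=k_\mu(s)^t,\qquad s>0.
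\end{equation}

\subsection*{Boolean and free stable laws}

Let $0<\alpha<1$. The positive Boolean stable law $\mathbf{b}_\alpha^1$ of \cite{SW} has $k(s)=s^{1-\alpha}$. Its \emph{scale mixtures} are the laws of $YB$, where $Y\geq0$ and $B\sim\mathbf{b}_\alpha^1$ are classically independent. Put $\eta_\mu(s)=s/k_\mu(s)$. The next facts come from \cite{AH16}.

\begin{proposition}\label{mix}
(1) A measure $\mu\neq\delta_0$ on $[0,\infty)$ is a scale mixture of $\mathbf{b}_\alpha^1$ if and only if $\eta_\mu(s^{1/\alpha})$ is a c.B.f.

(2) Every scale mixture of $\mathbf{b}_{1/2}^1$ is in $ID(\ast)\cap ID(\boxplus)$ and has infinite indicator.
\end{proposition}

Indeed, (1) expresses the identity $\E[s/(s+YB)]=\E[s^\alpha/(s^\alpha+Y^\alpha)]$, since the functions $\eta_\mu$ are exactly the unbounded c.B.f.'s. By (1) the scale mixtures are closed under Boolean powers, so the last assertion of (2) follows from the first.

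For $0<\rho\leq1$, the free stable law $\mathbf{s}_\alpha^\rho$ has Voiculescu transform $-e^{i\pi\alpha\rho}z^{1-\alpha}$. Put
\[
a=\alpha(1-\alpha)^{(1-\alpha)/\alpha},\qquad b=a\sin\pi\rho.
\]
The law $\mathbf{s}_\alpha^1$ has support $[a,\infty)$ and a positive density on $(a,\infty)$; see Biane's appendix to \cite{BP}.

\begin{proposition}\label{lim}
The law $\mathbf{s}_\alpha^\rho$ is in $ID(\ast)$. If $\rho<1$, its classical L\'evy measure is at least $b(\pi x^2)^{-1}dx$. If $\rho=1$, it is at least $x^{-1}e^{-cx}1_{\{x>0\}}dx$ for some $c>0$.
\end{proposition}

\begin{proof}
Infinite divisibility is proved in \cite{HSW}. Let $X\sim\mathbf{s}_\alpha^1$ and $\rho<1$. Comparing Voiculescu transforms gives the known identity $G_{\mathbf{s}_\alpha^\rho}(z)=\E[(z+e^{i\pi\rho}X)^{-1}]$. Thus $\mathbf{s}_\alpha^\rho$ is the law of a Cauchy process with drift at the independent time $X=a+(X-a)$. The variable $X-a$ is non-negative and infinitely divisible. So $\mathbf{s}_\alpha^\rho$ is the convolution of a Cauchy law of scale $b$ with a law in $ID(\ast)$.

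For $\rho=1$, it is shown in \cite{HSW} that the density of $X-a$ is whale-shaped: it vanishes at $0$ and $\infty$, and each of its derivatives has exactly one zero. Kwa\'snicki and Simon \cite{KS} proved that such a density is the convolution of an exponential density with a completely monotonic one. The second factor is in $ID(\ast)$ \cite[Theorem 51.6]{Sato}, which gives the bound.
\end{proof}

\section{Classical infinite divisibility of free sums}\label{S3}

In this section we prove Theorem \ref{T1}. We recover a candidate L\'evy density from the logarithm of the characteristic function and show that it is non-negative. On bounded sets this follows by comparison with Proposition \ref{lim}. Near infinity the candidate is close to the density of the free sum itself.

In case (1) put $\mu_0=\nu$, $K=K_\nu$ and $\tau=t-1$. In case (2) put $K=\phi_\sigma\circ F_{\mu_0}$ and $\tau=t$. Positive constants $c,C$ may change from line to line but do not depend on $\tau$. In the one-sided case, ``large $|u|$'' means large positive $u$, and likewise for $x$. For Karamata's theorem and Potter's bounds we refer to \cite{BGT}.

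\begin{proposition}\label{P1}
Let $\omega=u+iv$, where $|u|$ is large and $h(u)\leq v\leq|u|$. Then
\begin{equation}\label{Kest}
c\,h(u)\leq-\im K(\omega)\leq C h(u),\qquad |K(\omega)|\leq C h(u)\log(2+|u|/v).
\end{equation}
The two upper bounds also hold for $K_{\mu_0}$.
\end{proposition}

\begin{proof}
Write $T=T(u)$ and $h=h(u)$, and allow the wider range $h/2\leq v\leq2|u|$. Let $\nu'$ be either $\mu_0$ or the restriction of $\nu$ to $\{|y|>1\}$. Put
\[
\Phi(\omega)=\int\frac{y\omega}{\omega-y}\,\nu'(dy),\qquad\text{so that}\qquad -\im\Phi(\omega)=\int\frac{vy^2}{|\omega-y|^2}\,\nu'(dy).
\]
If $|y-u|>|u|/2$, then $|y/(\omega-y)|\leq3\min(1,|y/u|)$. The tails of $\nu'$ are $O(T)$ and $\alpha<1$, so these $y$ contribute $O(h)$ to $\Phi$ by Karamata's theorem.

The measure $\nu'$ satisfies the upper bound in (c), and $h(y)$ is comparable to $h$ for $|y-u|\leq|u|/2$. Covering by the intervals in (c) gives
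\[
\nu'([u-d,u+d])\leq C\,dT/|u|,\qquad h\leq d\leq|u|/2.
\]
Summing over dyadic values of $d$ yields both upper bounds of (\ref{Kest}) for $\Phi$. If $\nu'$ agrees with $\nu$ near infinity, packing disjoint intervals gives the reverse inequality with a constant $c$. The choice $d=\min(\max(v,h),|u|/2)$, which is comparable to $v$, then yields the lower bound for $\Phi$.

For $\nu'=\mu_0$ we have $K_{\mu_0}=\Phi/(1+\Phi/\omega)=\Phi+o(h)$, because $T\log^2T\to0$. This settles case (1) and the assertion on $K_{\mu_0}$. In case (2), take the other choice of $\nu'$. Then (\ref{LK}) gives $\phi_\sigma=\Phi+O(1)=\Phi+o(h)$, so $\phi_\sigma$ satisfies (\ref{Kest}) in the wider range. If $h\leq v\leq|u|$, then $F_{\mu_0}(\omega)=u'+iv'$ with $u'/u\to1$ and $v\leq v'\leq v+Ch$. This point lies in the wider range, and (\ref{Kest}) follows for $K$.
\end{proof}

We now rescale. Choose $a_\tau\to\infty$ such that $\tau T(a_\tau)$ tends to a constant $c_0>0$. Let $\mu_\tau$ be the image under $x\mapsto x/a_\tau$ of the measure in Theorem \ref{T1}. Let $G_\tau$ be its Cauchy transform, and put
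\[
H_\tau(\omega)=\omega+\frac{\tau K(a_\tau\omega)}{a_\tau},\qquad E_\tau(\omega)=\frac{F_{\mu_0}(a_\tau\omega)}{a_\tau},\qquad W_\tau(x)=\tau|x|T(a_\tau x).
\]
By Proposition \ref{sub}, $G_\tau=1/(E_\tau\circ\omega_\tau)$, where $\omega_\tau:\C^+\to\C^+$ is the inverse of $H_\tau$.

Let $\ell=\lim\nu((x,\infty))/T(x)$, and let $\Phi$ be as above, with $\nu'$ equal to $\nu$ near infinity. By (a), (b) and Karamata's theorem, $\tau\Phi(a_\tau\omega)/a_\tau$ converges to the same integral against a stable L\'evy measure. That integral equals
\[
-c_0\frac{\pi\alpha}{\sin\pi\alpha}\,(\ell e^{i\pi\alpha}+1-\ell)\,\omega^{1-\alpha}.
\]
Also $\tau/a_\tau\to0$. With a suitable $c_0$ we therefore have, locally uniformly on $\C^+$,
\begin{equation}\label{conv}
H_\tau(\omega)\to H_\infty(\omega):=\omega-e^{i\pi\alpha\rho}\omega^{1-\alpha},\qquad E_\tau(\omega)\to E_\infty(\omega):=\omega.
\end{equation}
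Here $0<\rho<1$ in the two-sided case. In the one-sided case $\rho=1$, and (\ref{conv}) holds on $\C\setminus[0,\infty)$ with $H_\infty(\omega)=\omega+(-\omega)^{1-\alpha}$. By Hurwitz's theorem $\omega_\tau\to\omega_\infty$ on $\C^+$, so $\mu_\tau\to\mu_\infty:=\mathbf{s}_\alpha^\rho$ weakly.

Put $\beta=\frac12\min(\alpha,1-\alpha)$ and $W_\infty(x)=c_0|x|^{1-\alpha}$. We have $W_\tau(1)\to c_0$, and Potter's bounds give
\begin{equation}\label{potter}
c\,(y/x)^{\beta}\leq W_\tau(y)/W_\tau(x)\leq C(y/x)^{1-\beta},\qquad 1\leq x\leq y.
\end{equation}
In particular $W_\tau(x)\to\infty$ and $W_\tau(x)/|x|\to0$ as $|x|\to\infty$, uniformly in $\tau$. From now on $\tau$ is sufficiently large, and the value $\tau=\infty$ is allowed.

\begin{proposition}\label{P2}
There is $R>1$ such that for $|x|\geq R$ the function $\omega_\tau$ extends analytically, with values in $\C^+$, to the disc $|z-x|<cW_\tau(x)$. On these discs $\omega_\tau(z)/x\to1$ as $|x|\to\infty$, uniformly in $\tau$, and
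\[
|G_\tau(z)|\leq C/|x|,\qquad |G_\tau'(z)|\leq C/x^2.
\]
For $|x|\geq R$ the density $f_\tau$ of $\mu_\tau$ satisfies $cW_\tau(x)\leq x^2f_\tau(x)\leq CW_\tau(x)$.
\end{proposition}

\begin{proof}
Fix $u$ with $|u|$ large and write $W=W_\tau(u)$. By the Nevanlinna representation of $K$,
\[
\im H_\tau(u+iv)=v\,(1-J(v^2)),
\]
where $J$ is convex and strictly decreasing. By Proposition \ref{P1}, there are constants with $c_1W/v\leq J(v^2)\leq C_1W/v$ for $W/\tau\leq v\leq|u|$. Hence $J(v_0^2)=1$ for a unique $v_0$, and $c_1W\leq v_0\leq C_1W$. Since $J(4C_1^2W^2)\leq\frac12$, convexity gives $-J'(v_0^2)\geq(8C_1^2W^2)^{-1}$. At $\omega_0=u+iv_0$ we obtain
\[
\re H_\tau'(\omega_0)=-2v_0^2J'(v_0^2)\geq c_1^2/(4C_1^2).
\]

The functions $\omega-H_\tau(\omega)$ and $E_\tau(\omega)$ have non-negative imaginary parts, which are at most $Cv_0$ at $\omega_0$. By the Harnack and Schwarz--Pick inequalities, $|H_\tau'|+|E_\tau'|\leq C$ on the disc $|\omega-\omega_0|\leq v_0/2$. It follows that $H_\tau$ is univalent, with $|H_\tau'|\geq c$, on a disc of radius $cW$ about $\omega_0$. The image contains a disc of radius $cW$ about the real point $x=H_\tau(\omega_0)$. On the upper half of the latter disc, the local inverse equals $\omega_\tau$ by Proposition \ref{sub}.

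By Proposition \ref{P1}, both $x$ and $E_\tau(\omega_0)$ are $u+O(W\log(2+|u|/W))$, which is $u(1+o(1))$ uniformly in $\tau$. As $x$ depends continuously on $u$, every $x$ of large modulus arises in this way. The estimates now follow from $G_\tau=1/(E_\tau\circ\omega_\tau)$ and $\pi f_\tau(x)=\im E_\tau(\omega_0)/|E_\tau(\omega_0)|^2$.
\end{proof}

We use the Fourier transform $\hat f(s)=\int e^{-isx}f(x)\,dx$ and write $(\cdot)^\vee$ for its inverse. Let $p_\tau=\hat\mu_\tau$. The next proposition shows that the decay of $p_\tau$ is governed by one critical point of $H_\tau$. Note that $H_\infty$ has the single critical point
\[
\omega_*=(1-\alpha)^{1/\alpha}e^{i\pi\rho}.
\]
It is non-degenerate, and its critical value is $z_\infty=-ae^{i\pi\rho}$. By (\ref{conv}), $H_\tau$ has exactly one critical point near $\omega_*$. We denote its critical value by $z_\tau$, so that $z_\tau\to z_\infty$.

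\begin{proposition}\label{P3}
Let $A_\tau(s)=(1+is)^{3/2}e^{isz_\tau}p_\tau(s)$. There are constants $d_\tau\to d_\infty\neq0$ such that, for every $\delta>0$,
\begin{equation}\label{high}
\Big|\frac{d^j}{ds^j}\big(A_\tau(s)-d_\tau\big)\Big|\leq C_\delta\,|s|^{-1-j},\qquad s\geq\delta,\quad 0\leq j\leq3.
\end{equation}
In the one-sided case $z_\tau$ is real, $\mu_\tau$ is concentrated on $[z_\tau,\infty)$, and the estimate for $j=0$ holds for all complex $s$ with $\im s\leq0$ and $|s|\geq\delta$.
\end{proposition}

\begin{proof}
\emph{The two-sided case.} By Fubini's theorem and residues,
\[
2\pi s\,p_\tau(s)=\int_{\R+i}e^{-isz}G_\tau'(z)\,dz,\qquad s>0.
\]
By (\ref{potter}), the discs of Proposition \ref{P2} have radii at least $2c_2|x|^\beta$ for some $c_2>0$. Let $\Gamma_\pm=\{x-ic_2|x|^\beta:\pm x\geq R\}$, with endpoints $z_\pm$. After enlarging $R$ we have
\[
\im z_\pm<-b-1,\qquad \arg\omega_\infty(z_+)<\pi\rho<\arg\omega_\infty(z_-).
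\]
Since $|G_\tau'|\leq C/x^2$, we may move the two ends of the contour onto $\Gamma_\pm$. On the remaining part we substitute $z=H_\tau(\omega)$. This gives
\begin{equation}\label{contour}
2\pi s\,p_\tau(s)=\int_{\Gamma_-\cup\Gamma_+}e^{-isz}G_\tau'(z)\,dz+\int_{\omega_\tau(z_-)}^{\omega_\tau(z_+)}e^{-isH_\tau(\omega)}(1/E_\tau)'(\omega)\,d\omega.
\end{equation}
The last integral may be taken along any path in $\C^+$. Its endpoints converge to $\omega_\infty(z_\pm)$ by Vitali's theorem.

We first choose a path for $\tau=\infty$. For $0<\theta<\pi$, the function
\[
\im H_\infty(re^{i\theta})=r\sin\theta-r^{1-\alpha}B(\theta),\qquad B(\theta)=\sin(\pi\alpha\rho+(1-\alpha)\theta),
\]
is convex in $r$. Its minimum is attained at $r(\theta)=((1-\alpha)B(\theta)/\sin\theta)^{1/\alpha}$ and equals
\[
-a\big(B(\theta)/\sin^{1-\alpha}\theta\big)^{1/\alpha}.
\]
Since $\log\sin$ is strictly concave, this is at most $-b$, with equality only at $\theta=\pi\rho$. We go radially from $\omega_\infty(z_-)$ to the curve $r(\theta)e^{i\theta}$, follow that curve through $\omega_*$, and go radially to $\omega_\infty(z_+)$. Along this path $\im H_\infty<-b=\im z_\infty$, except at $\omega_*$.

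Near $\omega_*$ there are conformal coordinates $\zeta=\zeta_\tau(\omega)$, converging as $\tau\to\infty$, in which $H_\tau=z_\tau-i\zeta^2$. Our path is smooth at $\omega_*$, so it passes from one of the two sectors of $\{\re\zeta^2>0\}$ to the other. We deform it inside these sectors so that it contains a segment $-\epsilon\leq\zeta\leq\epsilon$. For large $\tau$, adding pieces of length $o(1)$ gives an admissible path in (\ref{contour}). It consists of the arc $-\epsilon\leq\zeta_\tau\leq\epsilon$ and two further arcs of bounded length. These lie in a fixed compact subset of $\C^+$, and $\im H_\tau\leq\im z_\tau-c$ on them. On $\Gamma_\pm$ we have $\im(z-z_\tau)\leq-c|x|^\beta$. Therefore
\[
2\pi s\,e^{isz_\tau}p_\tau(s)=\int_{-\epsilon}^{\epsilon}e^{-s\zeta^2}g_\tau(\zeta)\,d\zeta+B_\tau(s),
\]
where $B_\tau$ and its first three derivatives are at most $C_\delta e^{-cs}$ for $s\geq\delta$. The functions $g_\tau=d(1/E_\tau)/d\zeta$ are analytic and converge near $[-\epsilon,\epsilon]$, and $g_\infty(0)\neq0$. The even part of $g_\tau$ is $g_\tau(0)+O(\zeta^2)$. So the integral equals $g_\tau(0)\sqrt{\pi/s}$ up to an error whose $j$th derivative is $O(s^{-3/2-j})$. This proves (\ref{high}).

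\emph{The one-sided case.} Here $K(-s)$ is a c.B.f., so $H_\tau$ is real and concave on $(-\infty,0)$. It maps the half-line to the left of its critical point increasingly onto $(-\infty,z_\tau)$. Hence $G_\tau$ is real analytic on $(-\infty,z_\tau)$, and $\mu_\tau$ has no mass there.

Near $\omega_*$ write $H_\tau=z_\tau-\zeta^2$, with $\zeta$ real and increasing on the real axis. For small $y>0$, the point $\omega_\tau(z_\tau+y)$ has coordinate $\zeta=i\sqrt y$. Hence $\mu_\tau$ has no atom at $z_\tau$, and its density satisfies $f_\tau(z_\tau+y)=\sqrt y\,g_\tau(y)$. The functions $g_\tau$ are analytic and converge near $0$, and $g_\infty(0)\neq0$.

For $x>a$ we have $\omega_\infty(x)\in\C^+$ and $H_\infty'(\omega_\infty(x))\neq0$. By (\ref{conv}), $G_\tau$ extends analytically to a fixed neighbourhood of $x$ and converges there. So each derivative of $f_\tau$ is bounded on compact subsets of $(a,\infty)$, uniformly in large $\tau$. For $x\geq R$, Proposition \ref{P2} and Cauchy's estimates give $|f_\tau^{(j)}(x)|\leq C_jx^{-1-\beta j}$.

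Fix an integer $N>3/\beta$, and note that $N>12$. By the above we can write
\[
f_\tau(z_\tau+y)=e^{-y}\sum_{j=0}^{N-1}d_{j,\tau}\frac{y^{j+1/2}}{\Gamma(j+3/2)}+r_\tau(y),\qquad y>0,
\]
with bounded coefficients and $d_{0,\tau}\to d_{0,\infty}\neq0$. The remainder, extended by zero, is of class $C^N$ on $\R$, and $\int(1+y^3)|r_\tau^{(N)}(y)|\,dy\leq C$. Integration by parts gives
\[
e^{isz_\tau}p_\tau(s)=\sum_{j=0}^{N-1}\frac{d_{j,\tau}}{(1+is)^{j+3/2}}+\frac1{(is)^N}\int_0^\infty e^{-isy}r_\tau^{(N)}(y)\,dy
\]
for $\im s\leq0$, $s\neq0$. All the assertions follow, with $d_\tau=d_{0,\tau}$.
\end{proof}

The function $p_\infty$ has no real zeros, since $\mu_\infty\in ID(\ast)$. By Proposition \ref{P3} and the locally uniform convergence $p_\tau\to p_\infty$, neither has $p_\tau$ for large $\tau$. Let $\log p_\tau$ be the continuous logarithm which vanishes at $0$.

Next we treat the low frequencies. The argument is a uniform version of the weighted Wiener--L\'evy technique; compare \cite{CNW}. Fix a smooth even function $\chi$ which equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$, and put $\chi_\delta(s)=\chi(s/\delta)$.

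\begin{proposition}\label{P4}
There is $\delta>0$ such that $\lambda_\tau=(\chi_\delta\log p_\tau)^\vee$ is integrable and
\[
x^2\lambda_\tau(x)\geq cW_\tau(x)-C,\qquad |x|\geq2R.
\]
\end{proposition}

\begin{proof}
In this proof only the constants $C_\delta$ depend on $\delta$. Let $\theta_\delta=\chi_\delta^\vee$. This is a Schwartz function of integral $1$, whose $L^1$ norm does not depend on $\delta$. Put $g=\theta_{2\delta}-\theta_{2\delta}\ast\mu_\tau$. Then
\[
\|g\|_1\leq C\int\min(1,\delta|y|)\,\mu_\tau(dy).
\]
Given $\epsilon\in(0,\frac12)$, we can thus choose $\delta$ so that $\|g\|_1\leq\epsilon$ for all large $\tau$. On the support of $\chi_\delta$ we have $\hat g=1-p_\tau$. Expanding the logarithm gives
\begin{equation}\label{series}
\lambda_\tau=\theta_\delta\ast\mu_\tau-\theta_\delta-\sum_{n\geq2}\frac1n\,\theta_\delta\ast g^{\ast n},
\end{equation}
and the series converges uniformly and in $L^1$.

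By Proposition \ref{P2}, $|f_\tau(y)-f_\tau(x)|\leq C|y-x|/x^2$ when $|x|\geq2R$ and $|y-x|\leq|x|/2$. Since $\theta_\delta$ decays rapidly,
\begin{equation}\label{first}
|\theta_\delta\ast\mu_\tau(x)-f_\tau(x)|\leq C_\delta x^{-2},\qquad|x|\geq2R.
\end{equation}
In the one-sided case this is also true for $x\leq-2R$, where $f_\tau=0$.

Let $V(x)=W_\tau(x)/x^2$ for $|x|\geq1$, and $V(x)=V(1)$ otherwise. Then $V$ is non-increasing in $|x|$, and $V(x/n)\leq Cn^2V(x)$ by (\ref{potter}). From (\ref{first}), with $2\delta$ in place of $\delta$, we get
\[
|g(x)|\leq CV(x)+C_\delta(1+x^2)^{-1},\qquad x\in\R.
\]
In the integral defining $\theta_\delta\ast g^{\ast n}(x)$, one of the $n+1$ arguments has modulus at least $|x|/(n+1)$. We bound that factor pointwise and the others in $L^1$. This gives
\[
|\theta_\delta\ast g^{\ast n}(x)|\leq (n+1)^3\epsilon^{n-1}\big(CV(x)+C_\delta x^{-2}\big).
\]
Hence the series in (\ref{series}) is at most $C\epsilon V(x)+C_\delta x^{-2}$ in modulus. On the other hand $f_\tau(x)\geq cV(x)$ by Proposition \ref{P2}. It remains to take $\epsilon$ so small that $C\epsilon\leq c/2$.
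\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Consider the real tempered distribution
\[
M_\tau=\big(-(\log p_\tau)''\big)^\vee=x^2\lambda_\tau-\Big(\big((1-\chi_\delta)\log p_\tau\big)''\Big)^\vee.
\]
By (\ref{high}), the functions $p_\tau$ are bounded in $C^3$ on compact subsets of $\R\setminus\{0\}$, so they converge to $p_\infty$ in $C^2$ there. By (\ref{high}) again, $|((1-\chi_\delta)\log p_\tau)''(s)|\leq C(1+s^2)^{-1}$. These second derivatives therefore converge in $L^1$. It follows that $M_\tau$ is a continuous function, that $|M_\tau-x^2\lambda_\tau|\leq C$, and that $M_\tau\to M_\infty$ locally uniformly.

It suffices to prove $M_\tau\geq0$. Indeed, $x^{-2}M_\tau(x)\,dx$ is then a L\'evy measure, because $\lambda_\tau$ is integrable. Its L\'evy--Khintchine exponent has the same second derivative as $\log p_\tau$ in the sense of distributions. The two functions then differ by $i\gamma s$ with $\gamma$ real, so $\mu_\tau\in ID(\ast)$.

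By Proposition \ref{P4} and (\ref{potter}), there is $R_1$, independent of $\tau$, such that $M_\tau(x)>0$ for $|x|\geq R_1$ (for $x\geq R_1$ in the one-sided case). In the two-sided case $M_\infty\geq b/\pi$ by Proposition \ref{lim}. So $M_\tau>0$ on $[-R_1,R_1]$ as well when $\tau$ is large, and the proof of this case is complete.

In the one-sided case, $A_\infty$ has no zeros in the closed lower half-plane, because $\mu_\infty$ is an infinitely divisible law on $[a,\infty)$. There $A_\tau\to A_\infty$ locally uniformly. By Proposition \ref{P3}, for large $\tau$ the function $A_\tau$ has no zeros in this half-plane and has a non-zero limit at infinity. Thus $\log A_\tau$ is bounded and analytic for $\im s<0$, and
\[
n_\tau:=x\,(\log A_\tau)^\vee=x\,(\chi_\delta\log A_\tau)^\vee+i\Big(\big((1-\chi_\delta)\log A_\tau\big)'\Big)^\vee
\]
is supported in $[0,\infty)$. Since $(\log A_\tau)'=O(s^{-2})$ uniformly, the argument used for $M_\tau$ shows that $n_\tau$ is continuous and converges to $n_\infty$ locally uniformly. From $\log p_\tau=\log A_\tau-isz_\tau-\frac32\log(1+is)$ we obtain
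\[
M_\tau(x)=x\Big(\tfrac32e^{-x}1_{\{x>0\}}+n_\tau(x)\Big).
\]
Hence $M_\tau=0$ on $(-\infty,0]$, and $M_\tau(x)/x\to M_\infty(x)/x$ uniformly on $(0,R_1]$. The limit is at least $e^{-cR_1}$ by Proposition \ref{lim}. Therefore $M_\tau\geq0$ on $\R$ for large $\tau$.
\end{proof}

\section{Free and classical infinite divisibility of free products}\label{S4}

In this section we prove Theorem \ref{T2}. Let $\mu\neq\delta_0$ be a probability measure on $[0,\infty)$. We write $k=k_\mu$ and $\varepsilon(s)=\varepsilon_\mu(s)=sk'(s)/k(s)$. This function is constant, equal to $1-\alpha$, for $\mathbf{b}_\alpha^1$. In general it encodes our two conditions.

\begin{proposition}\label{P5}
Condition $(\mathrm{C}_0)$ holds if and only if $\liminf_{s\to0}\varepsilon(s)>0$. Condition $(\mathrm{C}_\infty)$ holds if and only if $\liminf_{s\to\infty}\varepsilon(s)>0$.
\end{proposition}

\begin{proof}
Let $X\sim\mu$, $U=s/(s+X)$ and $m(s)=\E U=s/(s+k(s))$. Since $sm'=m-\E U^2$, we have
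\[
\varepsilon=\frac{\E U^2-m^2}{m(1-m)}.
\]
If $\mu(\{0\})>0$, then $(\mathrm{C}_0)$ holds and $\varepsilon(s)\to1$ as $s\to0$. Otherwise $m(s)\to0$, and we must show that $(\mathrm{C}_0)$ is equivalent to $\liminf_{s\to0}\E U^2/m>0$. Put $D(x)=\mu([0,x])$.

Assume $(\mathrm{C}_0)$. By iteration there is $\gamma<1$ such that $D(sy)\leq Cy^\gamma D(s)$ for small $s$ and all $y\geq1$. Hence
\[
m(s)=\int_0^\infty\frac{D(sy)}{(1+y)^2}\,dy\leq CD(s)\leq4C\,\E U^2.
\]
Conversely, let $\E U^2\geq2\delta m$ for small $s$. Then $m(s)/s^{1-2\delta}$ is non-increasing near $0$. Also $\E U^2\leq D(s/\delta)+\delta m(s)$, so $\delta m(s)\leq D(s/\delta)$. For $\lambda>1$ and small $x$ it follows that
\[
D(\lambda x)\leq2m(\lambda x)\leq2(\lambda/\delta)^{1-2\delta}m(\delta x)\leq2\delta^{-2}\lambda^{1-2\delta}D(x).
\]
This gives $(\mathrm{C}_0)$ when $\lambda$ is large.

The formula for $\varepsilon$ is unchanged when $U$ is replaced by $1-U$. So the second assertion follows from the same argument, applied to $1/X\in(0,\infty]$ and $1/s$.
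\end{proof}

Necessity rests on the following inequality.

\begin{proposition}\label{P6}
Suppose that $k(0)=0$. If $\mu\in ID(\boxplus)$, then $2\varepsilon(s)\geq1-s/k(s)$ for all $s>0$. If $\ind(\mu)=\infty$, then $\varepsilon\geq\frac12$.
\end{proposition}

\begin{proof}
The measure $\mu$ is free regular, so (\ref{fr}) holds. The variable $y=s+k(s)$ ranges over $(0,\infty)$, and $1-Q(y)/y=s/y$ is positive. By (\ref{cbf}) applied to $Q$, it is also a concave function of $y$. Its quotient by $y$, which is $s/(s+k(s))^2$, is therefore non-increasing. Differentiation gives $k\leq s+2sk'$, which is the first claim. If $\ind(\mu)=\infty$, we apply this to $\mu^{\uplus t}$, whose function is $tk$, and let $t\to\infty$.
\end{proof}

We now prove sufficiency in part (1). As in \cite{BBLS,AH14,Has14}, we invert an analytic map on a domain whose boundary acts as a barrier. Here no continuation of $G_\mu$ across the support of $\mu$ is needed.

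\begin{proposition}\label{P7}
Assume $(\mathrm{C}_0)$, and put
\[
\kappa=\min\Big(\tfrac18,\ \inf\{\varepsilon(r):r>0,\ k(r)>r/4\}\Big).
\]
Then $\kappa>0$, and $\mu^{\boxtimes t}$ is free regular for $t\geq2+\pi/\kappa$.
\end{proposition}

\begin{proof}
By Proposition \ref{P5}, $k(0)=0$. Thus $k$ is not constant and $\varepsilon$ is positive. The set where $k(r)>r/4$ is bounded, so $\kappa>0$. Define
\[
L(s)=\log(s+k(s))+(t-1)\log k(s),\qquad s\in\C\setminus(-\infty,0].
\]
This function maps $(0,\infty)$ increasingly onto $\R$, and $\im L>0$ on $\C^+$. By (\ref{fr}) and (\ref{pow}), we have to find a c.B.f.\ $Q$ with $Q(e^{L(s)})=k(s)^t$ for $s>0$.

We begin with two estimates at points $s=re^{i(\pi-\theta)}$, $0<\theta\leq\pi/2$. The first is
\begin{equation}\label{e1}
(t-2)\arg k(s)\geq2\theta\qquad\text{if }|k(s)|\geq r/2.
\end{equation}
It is enough to show $\arg k(s)\geq\kappa\sin\theta$. If $k(r)>r/4$, this follows from (\ref{ang}). If $k(r)\leq r/4$, then $k'(r)\leq\frac14$, and (\ref{cbf}) with the Cauchy--Schwarz inequality gives
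\[
\frac{|k(s)|^2}4\leq|k(s)-k(r)|^2\leq|s-r|^2\,\frac{\im k(s)}{\im s}\,k'(r)\leq\frac{r\im k(s)}{\sin\theta}.
\]
Hence $\arg k(s)\geq\im k(s)/|k(s)|\geq\frac18\sin\theta$. The second estimate is
\begin{equation}\label{e2}
\im L(s)\geq\max\big(\pi/3,\ \pi-2\theta+(t-2)\arg k(s)\big)\qquad\text{if }|k(s)|\leq r/2.
\end{equation}
To see it, write $s+k(s)=s(1-de^{i\psi})$, where $0<d\leq\frac12$ and $\psi=\theta+\arg k(s)\in(0,\pi]$. Then use $|\arg(1-de^{i\psi})|\leq\min(\pi/6,\psi)$.

Consider the open sets
\[
\mathcal D=\{s\in\C^+:\re s>0\ \text{ or }\ |k(s)|<|s|/2\},\qquad \mathcal D_0=\{s\in\mathcal D:\im L(s)<\pi\}.
\]
At a point of $\partial\mathcal D\cap\C^+$ we have $\re s\leq0$ and $|k(s)|\geq|s|/2$, with equality in at least one of the two. If $\re s=0$, then (\ref{e1}) gives $\im L(s)\geq\pi$. If $|k(s)|=|s|/2$, then (\ref{e1}) and (\ref{e2}) give the same bound.

We claim that $L$ maps $\mathcal D_0$ properly into the strip $\mathcal S=\{0<\im w<\pi\}$. Let $s_n\in\mathcal D_0$ and suppose that $L(s_n)$ converges in $\mathcal S$. By (\ref{e2}), $\arg s_n$ stays away from $\pi$. Then $L(s_n)-L(|s_n|)$ is bounded, because the derivative of $L(e^w)$ is bounded on narrower strips. So $|s_n|$ stays away from $0$ and $\infty$. A limit point of $(s_n)$ cannot lie on $(0,\infty)$, where $\im L=0$, or on $\partial\mathcal D\cap\C^+$, where $\im L\geq\pi$. It therefore lies in $\mathcal D_0$, and the claim follows.

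Consequently all points of $\mathcal S$ have the same number of preimages in $\mathcal D_0$, counted with multiplicity. This number is positive since $\mathcal D_0\neq\emptyset$. If $\im w<\pi/3$, the preimages of $w$ lie in $\{\re s>0\}$ by (\ref{e2}). There $L$ is univalent, because by (\ref{ang}) the derivative of $L(e^w)$ has positive real part on the convex strip $|\im w|<\pi/2$. Hence $L:\mathcal D_0\to\mathcal S$ is bijective. Its inverse continues the inverse of $L|_{(0,\infty)}$.

Put $Q(e^w)=k(L^{-1}(w))^t$. Since $\arg k(s)\leq\arg(s+k(s))$, we have $0\leq t\arg k(s)\leq\im L(s)$. Thus $Q$ is analytic with non-negative imaginary part on $\C^+$, and it is positive on $(0,\infty)$. By reflection it is a c.B.f.
\end{proof}

When both conditions hold, a Boolean stable law splits off as an exact factor.

\begin{proposition}\label{P8}
Suppose that $\kappa_*=\inf_{s>0}\varepsilon(s)>0$, and let $0<\alpha<1$. Then $\mu^{\boxtimes t}$ is a scale mixture of $\mathbf{b}_\alpha^1$ whenever
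\[
t\geq1+\frac{\pi}{\kappa_*}\Big(\frac1\alpha-\frac12\Big).
\]
\end{proposition}

\begin{proof}
Let $q(w)=\log k(e^w)$ and $Z(w)=w+(t-1)q(w)$. By (\ref{ang}), $\re Z'\geq1$ on the closed strip $|\im w|\leq\pi/2$. Hence $|Z(w)-Z(w')|\geq|w-w'|$ there, so $Z$ is injective and proper. On the two boundary lines, (\ref{ang}) gives
\[
|\im Z|\geq\pi/2+(t-1)\kappa_*\geq\pi/\alpha.
\]
Therefore $Z^{-1}$ is analytic on the strip $|\im z|<\pi/\alpha$. It preserves the sign of the imaginary part, because $Z$ does. By (\ref{pow}),
\[
\eta_{\mu^{\boxtimes t}}(s^{1/\alpha})=\eta_\mu\big(\exp Z^{-1}(\alpha^{-1}\log s)\big),\qquad s>0.
\]
The right-hand side is a c.B.f., and Proposition \ref{mix}(1) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Sufficiency in (1) is Proposition \ref{P7}. If both conditions hold, then $\inf\varepsilon>0$ by Proposition \ref{P5}. Propositions \ref{P8} and \ref{mix}(2) then give sufficiency in (2), together with the last assertion.

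For necessity, put $s_t=sk(s)^{t-1}$, which runs from $0$ to $\infty$ with $s$. By (\ref{pow}) we have $k_{\mu^{\boxtimes t}}(0)=0$ and
\[
\frac{s_t}{k_{\mu^{\boxtimes t}}(s_t)}=\frac s{k(s)},\qquad \varepsilon_{\mu^{\boxtimes t}}(s_t)=\frac{t\varepsilon(s)}{1+(t-1)\varepsilon(s)}\leq t\varepsilon(s).
\]
Let $\mu^{\boxtimes t}\in ID(\boxplus)$. If $\mu$ has an atom at $0$, then $(\mathrm{C}_0)$ holds. Otherwise $s/k(s)\to0$ as $s\to0$, and Proposition \ref{P6} gives $\liminf_{s\to0}\varepsilon(s)\geq1/(2t)$. If $\ind(\mu^{\boxtimes t})=\infty$, it gives $\varepsilon\geq1/(2t)$ everywhere. Proposition \ref{P5} completes the proof.
\end{proof}

\section{Consequences and the role of the assumptions}\label{S5}

\begin{proof}[Proof of Corollary \ref{C1}]
(1) Choose $\alpha\in(0,1)$ with $\int|x|^{2\alpha}\mu(dx)<\infty$. The free L\'evy measure of $\mathbf{s}_\alpha^{1/2}$ is a multiple of $|x|^{-1-\alpha}dx$. So Theorem \ref{T1}(2) applies with $\mu_0=\mu$, and we may take $\sigma=(\mathbf{s}_\alpha^{1/2})^{\boxplus t}$ for large $t$.

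(2) If $\alpha<1$, then $\nu$ has regular tails by the monotone density theorem \cite{BGT}, and Theorem \ref{T1}(1) applies. If $\alpha>1$, then by \cite{BP} dilations of $\nu^{\boxplus n}$ converge to a symmetric free stable law of index $\alpha$. This law is not in $ID(\ast)$: see \cite{HSW} for $\alpha<2$, while for $\alpha=2$ it has compact support. Since $ID(\ast)$ is weakly closed, $\nu^{\boxplus n}\notin ID(\ast)$ for large $n$.
\end{proof}

At $\alpha=1$ the free L\'evy measure does not decide the question. A Cauchy law $\mathbf c$ has all its free powers in $ID(\ast)$. If $\mathbf w$ is a semicircle law, then $\mathbf c\boxplus\mathbf w$ has the same free L\'evy measure. However, the characteristic function of $(\mathbf c\boxplus\mathbf w)^{\boxplus t}=\mathbf c^{\ast t}\ast\mathbf w^{\boxplus t}$ has zeros for every $t$.

We do not claim that the local condition (c) is necessary, but it cannot simply be deleted.

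\begin{proposition}
For each $\alpha\in(0,1)$ there is a symmetric $\sigma\in ID(\boxplus)$ whose free L\'evy measure satisfies (a) and (b), and such that $\sigma^{\boxplus t}\notin ID(\ast)$ for all large $t$.
\end{proposition}

\begin{proof}
Let $x_j=e^{\sqrt j}$. In (\ref{LK}) take $\gamma=\gamma'=0$ and
\[
\nu=\sum_{j\geq1}(x_j^{-\alpha}-x_{j+1}^{-\alpha})(\delta_{x_j}+\delta_{-x_j}).
\]
Conditions (a) and (b) hold because $x_{j+1}/x_j\to1$. The point $u_j=(x_j+x_{j+1})/2$ has distance at least $cu_j/\log u_j$ from the support of $\nu$. Hence
\[
-\phi_\sigma'(u_j)=\int\frac{y^2}{(u_j-y)^2}\,\nu(dy)\leq Cu_j^{-\alpha}\log^2u_j\to0.
\]
Fix $t$. For large $j$, the function $H(\omega)=\omega+t\phi_\sigma(\omega)$ is real analytic near $u_j$ and $H'(u_j)>0$. So $F_{\sigma^{\boxplus t}}=H^{-1}$ is real and non-zero on an interval, and the support of $\sigma^{\boxplus t}$ is not $\R$. If $t\nu(\R)\geq1$, this law has no atoms \cite{HW}. But a symmetric law in $ID(\ast)$ without atoms has support $\R$ \cite[Theorems 24.10 and 27.4]{Sato}.
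\end{proof}

We end with three illustrations of Theorem \ref{T2}. If $P_1,P_2,\dots$ are free projections of the same trace in $(0,1)$, then $P_1\cdots P_n\cdots P_1$ is free regular for all large $n$. No free multiplicative power of the exponential law is in $ID(\boxplus)$, whereas all large powers of a gamma law with shape parameter less than $1$ are. Finally, the purely atomic measure with weights proportional to $2^{-|j|}$ at the points $4^j$, $j\in\mathbb Z$, satisfies $(\mathrm{C}_0)$ and $(\mathrm{C}_\infty)$ with $\lambda=4$. Its large powers are therefore in $ID(\ast)\cap ID(\boxplus)$ and have infinite indicator.

\end{document}
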